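\documentclass{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{proposition*}{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pow}[1]{(\!(#1)\!)}
\newcommand{\comm}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\supp}{supp}
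\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\newcommand{\uAut}{1\text{-}\!\Aut}
\newcommand{\oAut}{o\text{-}\!\Aut}

\begin{document}

\title{Rigidity of automorphisms and derivations on fields of generalised power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $0$ and let $G$ be a non-trivial linearly ordered abelian group. We prove that the field $k\pow{G}$, together with its infinite sums, is determined by the abstract group of its strongly linear $1$-automorphisms, and also by the abstract Lie ring of its contracting strongly linear derivations. Every isomorphism between two such groups, or two such Lie rings, is induced by a unique strongly additive field isomorphism. No continuity is assumed and $G$ is arbitrary. We also describe all strongly linear derivations of $k\pow{G}$, and we answer a question of Bagayoko, Krapp, Kuhlmann, Panazzolo and Serra on the place of the automorphisms of $G$ in the correspondence between automorphisms and derivations.
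\end{abstract}

\section*{Introduction}

Let $k$ be a field of characteristic $0$. The $k$-automorphisms of the Laurent series field $k\pow{t}$ are the formal changes of variable. For $k=\mathbb{C}$, Cerveau and D\'eserti \cite[Theorem~7.1]{CD} showed that every automorphism of this group comes from the field. Results of the same kind for the Nottingham group, in characteristic at least $5$, are due to Klopsch \cite{Klopsch} and Ershov \cite{Ershov}. All of these groups are inverse limits of finite-dimensional ones.

Now let $\K=k\pow{G}$, where $G$ is any non-trivial linearly ordered abelian group. Kuhlmann and Serra \cite{KS} decomposed the group of strongly additive automorphisms of $\K$ that stabilise $k$ as
\begin{equation}\label{eq-KS}
\Aut^+(\K)\simeq\bigl(\uAut^+_k(\K)\rtimes\Hom(G,k^\times)\bigr)\rtimes\bigl(\Aut(k)\times\oAut(G)\bigr).\tag{$\ast$}
\end{equation}
Here the first factor consists of the automorphisms that fix all leading terms, and the last one of the order preserving automorphisms of $G$. Bagayoko, Krapp, Kuhlmann, Panazzolo and Serra \cite{BKKPS} proved that the exponential maps the Lie algebra $\Der^+_\prec(\K)$ of contracting strongly linear derivations bijectively onto the first factor. They also proved that strongly linear morphisms between such Lie algebras integrate to group morphisms. Bagayoko \cite{Bag} has since extended this to an equivalence of categories, in which infinite sums and infinite products are part of the structure. Related automorphism groups have been studied for surreal numbers \cite{KKS} and for transseries \cite{ADH}.

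The stated aim of \cite{BKKPS} was to understand the derivations of $\K$ through its automorphisms. Its appendix asks how the other factors of \eqref{eq-KS}, above all $\oAut(G)$, enter the correspondence. We show that the Lie algebra determines all four factors, that the first factor does so too, and that the infinite sums need not be given in advance.

\begin{maintheorem}
Let $\K=k\pow{G}$ and $\K'=k'\pow{G'}$, where $k,k'$ have characteristic $0$ and $G,G'$ are non-trivial. Every group isomorphism $\uAut^+_k(\K)\to\uAut^+_{k'}(\K')$, and every isomorphism of Lie rings $\Der^+_\prec(\K)\to\Der^+_\prec(\K')$, is conjugation by a unique field isomorphism $\K\to\K'$. This field isomorphism maps $k$ onto $k'$ and is strongly additive. In particular,
\[\Aut\bigl(\uAut^+_k(\K)\bigr)\simeq\Aut^+(\K)\simeq\Aut\bigl(\Der^+_\prec(\K)\bigr).\]
\end{maintheorem}

We prove this more generally for open subgroups of $\Aut^+(\K)$, for the Lie ring of all strongly linear derivations, and for $\kappa$-bounded fields of series, which include the fields $\mathbf{No}(\kappa)$ of surreal numbers. Two difficulties appear beyond the case $G=\mathbb{Z}$. The groups need not be residually nilpotent, so their Lie algebras cannot be read off from nilpotent quotients. Moreover, valuation preserving field automorphisms need not commute with infinite sums.

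In Section~\ref{sec-der}, we describe all strongly linear derivations of $\K$ by a single chain condition (Theorem~\ref{th-criterion}). Kuhlmann and Matusinski \cite[Theorem~3.7]{KM} gave an earlier criterion for those derivations that are determined by their values on fundamental monomials.

Section~\ref{sec-Lie} contains our first main result, on Lie rings (Theorem~\ref{th-Lie}). The recovery of a ring from a Lie algebra of its derivations goes back to Shanks and Pursell \cite{SP}, and was carried out for general commutative rings by Skryabin \cite{Skr}; see also \cite{Bav}. Proposition~\ref{prop-field} belongs to this tradition, and we give a short direct proof. The new point is that the resulting field isomorphism is automatically strongly additive (Proposition~\ref{prop-strong}).

In Section~\ref{sec-normal}, we prove our second main result: non-trivial normal subgroups of $\uAut^+_k(\K)$ are open (Theorem~\ref{th-open}). This lets us recognise the convex subgroups of $G$ in the group. In Section~\ref{sec-groups}, we use them to reduce the case of groups to that of Lie rings, which gives our third main result (Theorem~\ref{th-groups}).

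In the Appendix, we answer the question of \cite{BKKPS} on $\oAut(G)$. The additional derivations sought there never exist. Instead, $\oAut(G)$ is a Weyl group of the Lie algebra of strongly linear derivations.

\subsection*{Conventions and notations}

\textbf{From now on, $k$ and $k'$ are fields of characteristic $0$, $G$ and $G'$ are non-trivial linearly ordered abelian groups, and $\kappa$ is an uncountable regular cardinal.} We write $\K=k\pow{G}_\kappa$ for the field of series $\sum a_gt^g$ whose support is well-ordered and of cardinality less than $\kappa$, and $\K'=k'\pow{G'}_\kappa$. For large $\kappa$ these are the full fields $k\pow{G}$ and $k'\pow{G'}$. Objects attached to $\K'$ carry a prime. The valuation is $v(a)=\min\supp a$, with valuation ring $\cO$ and maximal ideal $\fm$.

A family in $\K$ is \textbf{summable} if it has fewer than $\kappa$ non-zero members, the union of their supports is well-ordered, and each exponent lies in finitely many of these supports. A map is \textbf{strongly additive} if it preserves summable families and their sums. An \textbf{operator} is a strongly additive $k$-linear (that is, \textbf{strongly linear}) map $\K\to\K$. We identify $a\in\K$ with multiplication by $a$. By \cite[Proposition~3.5]{vdH}, an assignment $t^g\mapsto T(t^g)\in\K$ extends to an operator, necessarily unique, if and only if
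\begin{equation}\label{eq-N}
\begin{gathered}
\text{there is no strictly increasing sequence $(g_n)$ admitting}\\
\text{a non-increasing sequence $(p_n)$ with $p_n\in\supp T(t^{g_n})$.}
\end{gathered}\tag{N}
\end{equation}
In particular, operators extend uniquely to $k\pow{G}$. An operator $T$ is \textbf{contracting} if $v(Ta)>v(a)$ for all $a\neq0$. It suffices to check this on monomials.

A \textbf{strong isomorphism} is a field isomorphism $\theta\colon\K\to\K'$ such that $\theta(k)=k'$ and both $\theta$ and $\theta^{-1}$ are strongly additive. It preserves the valuation, because $a\in\fm$ if and only if $(a^n)_{n}$ is summable. The strong automorphisms of $\K$ form the group $\Aut^+(\K)$, and the $k$-linear ones form $\Aut^+_k(\K)$. We abbreviate
\[\fd=\Der^+(\K),\qquad\fu=\Der^+_\prec(\K),\qquad U=\uAut^+_k(\K).\]
Thus $\fd$ is the $\K$-vector space of strongly linear derivations, $\fu$ consists of the contracting ones, and $U$ consists of the $\sigma\in\Aut^+_k(\K)$ such that $\sigma-\Id$ is contracting. Isomorphisms of Lie rings are only required to preserve sums and brackets.

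We view $G$ inside $G\otimes\Q$. Linear independence of exponents is meant over $\Q$, and the \textbf{rank} of a subset of $G$ is the dimension of its span. A convex subgroup is \textbf{principal} if it is generated, as a convex subgroup, by one element. Group commutators are written $\comm{x}{y}=xyx^{-1}y^{-1}$.

\section{Strongly linear derivations}\label{sec-der}

\subsection{Paths and the exponential}

Let $J$ be a finite set of contracting operators. A \textbf{path} of length $n$ from $p_0$ to $p_n$ is a sequence $p_0<\dots<p_n$ in $G$ such that each $p_{i+1}$ lies in $\supp T(t^{p_i})$ for some $T\in J$. The next lemma is due in substance to van der Hoeven \cite{vdH}; see also \cite{ADH,BKKPS}.

\begin{lemma}\label{lem-paths}
Let $S\subseteq G$ be well-ordered. There is no infinite sequence of distinct paths starting in $S$ whose end points are non-increasing.
\end{lemma}

\begin{proof}
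Call such a sequence bad. If there is one, choose a bad sequence $(w_n)$ in which each $w_n$ is as short as possible given its predecessors. As $S$ is well-ordered, almost all $w_n$ have positive length. For these, let $w_n^-$ be $w_n$ without its last point, and let $q_n$ be the end point of $w_n^-$. Along a subsequence $(n_i)$, the last step is made by the same $T\in J$, and $(q_{n_i})$ is strictly increasing or non-increasing. The first case contradicts \eqref{eq-N}. In the second case, no path equals $w^-_{n_i}$ for infinitely many $i$, since each $\supp T(t^q)$ is well-ordered. So we may assume that the $w^-_{n_i}$ are distinct. Then $w_0,\dots,w_{n_0-1},w^-_{n_0},w^-_{n_1},\dots$ is bad, contrary to the choice of $w_{n_0}$.
\end{proof}

Let $B_J$ be the set of operators $T$ such that, for all $p$, each exponent of $T(t^p)$ is the end point of a path from $p$. This is a unital $k$-algebra containing $J$. By Lemma~\ref{lem-paths} and the regularity of $\kappa$, \emph{every} choice of coefficients subject to this condition defines an operator on $\K$. Moreover, there are only finitely many paths between two given points.

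We use the following results from \cite[Theorems~3.11 and~3.13]{BKKPS}. Formal power series in finitely many non-commuting variables can be evaluated at contracting operators. The map $\exp\colon\fu\to U$ is a bijection with inverse $\log$, and it carries the Baker--Campbell--Hausdorff product to composition. These statements are proved there for $k\pow{G}$. They hold for $\K$ because the evaluations lie in algebras $B_J$. For $h\geqslant0$, set
\[\fu_h=t^h\fu,\qquad U_h=\exp\fu_h=\{\sigma\in U: v(\sigma a-a)>v(a)+h\text{ for all }a\neq0\}.\]
The $U_h$ are normal in $U$, and $\comm{U_h}{U_h}\subseteq U_{2h}$. Strong isomorphisms carry them to the groups $U'_{h'}$. They form a basis of neighbourhoods of $\Id$ for a Hausdorff group topology on $\Aut^+(\K)$. Accordingly, a subgroup is \textbf{open} if it contains some $U_h$.

\subsection{A description of all strongly linear derivations}

For $X\in\fd$ and $g\in G$, write $\ell_X(g)=t^{-g}X(t^g)$.

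\begin{theorem}\label{th-criterion}
The map $X\mapsto\ell_X$ is a bijection from $\fd$ onto the set of additive maps $\ell\colon G\to\K$ for which there is no sequence $(g_n,h_n)_{n\in\mathbb{N}}$ with
\begin{equation}\label{eq-forbidden}
h_n\in\supp\ell(g_n)\quad\text{and}\quad0<g_{n+1}\leqslant h_n-h_{n+1}\qquad\text{for all }n.
\end{equation}
\end{theorem}

\begin{proof}
An operator $t^g\mapsto t^g\ell(g)$ is a derivation exactly when $\ell$ is additive. Let $\ell$ be additive. Condition \eqref{eq-N} fails exactly when there are $p_0<p_1<\cdots$ and $h_n\in\supp\ell(p_n)$ such that $(p_n+h_n)$ is non-increasing. Both this property and \eqref{eq-forbidden} pass to subsequences, and both force $(h_n)$ to be strictly decreasing. A well-ordered set then contains only finitely many $h_n$. So we may assume, for all $m<n$, that $h_n\notin\supp\ell(p_m)$ in the first situation, and that $h_n\notin\supp\ell(g_m)$ in the second. The substitution $p_n=g_0+\dots+g_n$ now turns either kind of sequence into the other.
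\end{proof}

In particular, if $\bigcup_g\supp\ell(g)$ is well-ordered, then $\ell$ defines a derivation, which lies in $\K\fu$. For example, each $\alpha\in\Hom(G,k)$ gives a derivation $d_\alpha$ with $d_\alpha(t^g)=\alpha(g)t^g$. If $\alpha(g)=1$, then $[t^pd_\alpha,t^{p+g}d_\alpha]=t^{2p+g}d_\alpha$. Hence no $U_h$ is abelian.

The next identities are related to the differentiators of Billig and Futorny \cite{BF}.

\begin{lemma}
For $X,Y,Z\in\fd$ and $f\in\K$, we have
\begin{align}
\sum_{i=0}^2(-1)^i\binom2i\bigl[f^{2-i}X,[f^iY,Z]\bigr]&=-2Z(f)\bigl(X(f)Y+Y(f)X\bigr),\label{eq-second}\\
\sum_{i=0}^3(-1)^i\binom3i\bigl[f^{3-i}X,[f^iY,Z]\bigr]&=0.\label{eq-third}
\end{align}
\end{lemma}

\begin{proof}
We may assume $f\neq0$. Let $x,y,z$ be $X(f)/f$, $Y(f)/f$, $Z(f)/f$, and put $E=[Y,Z]-izY$. Then $[f^iY,Z]=f^iE$, and
\[[f^{m-i}X,f^iE]=f^m\bigl([X,E]+ixE-(m-i)f^{-1}E(f)X\bigr).\]
The expression in parentheses is a polynomial of degree at most $2$ in $i$, in which $i^2$ has coefficient $-z(xY+yX)$. Take its second and third finite differences.
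\end{proof}

\begin{lemma}\label{lem-centraliser}
A field automorphism $\psi$ of $\K$ that commutes with all elements of some $U_h$ is the identity.
\end{lemma}

\begin{proof}
Choose $g$ and $\alpha$ with $\alpha(g)=1$. For $z\in t^h\fm$, there is a $\sigma_z\in U_h$ with $\sigma_z(t^p)=t^p(1+z)^{\alpha(p)}$, since all these powers of $1+z$ are supported in one well-ordered monoid. Put $b=\psi(t^g)$ and $\lambda=d_\alpha(b)/b$. From $b(1+\psi(z))=\sigma_z(b)$ and the binomial series, we get $\psi(z)\in\lambda z+z^2\cO$. If $\lambda=0$, then $\sigma_z(b)=b$ and $\psi(z)=0$ for all $z$, which is absurd. So $\lambda\neq0$. For $a\in\K^\times$, the element $\psi(a)=\psi(az)/\psi(z)$ therefore tends to $a$ as $v(z)\to\infty$.
\end{proof}

\subsection{Convex subgroups}

For an ideal $I\subseteq\fm$ of $\cO$, let $V(I)$ be the normal subgroup of $U$ that acts trivially on $\cO/I$. Let $C$ be a non-zero convex subgroup of $G$. Put $\K_C=k\pow{C}_\kappa$ and $\fp_C=\{a\in\K:v(a)>C\}$. Then $\cO/\fp_C$ is the valuation ring of $\K_C$. Elements of $U$ and $\fu$ act on it, compatibly with $\exp$. This gives a morphism $U\to\uAut^+_k(\K_C)$ with kernel $N_C:=V(\fp_C)$.

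\begin{lemma}\label{lem-convex}
\begin{enumerate}[(i)]
\item For $h\in C^{\geqslant0}$, the group $U_h$ maps onto the subgroup of $\uAut^+_k(\K_C)$ with the same index $h$.
\item If $\sigma$ lies in the commutator subgroup of $V(I)$, then $\sigma(a)/a\in1+I$ for all $a\in\K^\times$.
\item Let $C\neq G$. If $\sigma\in U$ satisfies $\sigma(a)/a\in1+\fp_C$ for all $a\in\K^\times$, then $\sigma\in V(t^q\fm)$ for some $q>C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y\in t^h\Der^+_\prec(\K_C)$. Extend $\ell_Y$ to $G$ by means of a linear retraction $G\otimes\Q\to C\otimes\Q$. In a sequence \eqref{eq-forbidden} for the extension, all $h_n$ lie in $C$, hence so do all $g_{n+1}$. This is impossible, by Theorem~\ref{th-criterion} for $Y$. So the extension defines an element of $\fu_h$ that induces $Y$.

(ii) For $\sigma,\tau\in V(I)$, we have $\sigma\tau(a)/a=\sigma(\tau(a)/a)\cdot\sigma(a)/a$. Hence $\sigma\mapsto\sigma(a)/a$ is a morphism from $V(I)$ to the abelian group $(\cO/I)^\times$.

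(iii) Let $X=\log\sigma$, so that $\ell_X(G)\subseteq\fp_C$. Suppose that for each $q>C$ there is a $g>0$ with $v(X(t^g))\leqslant q$. Starting from any $h_0>C$, choose $g_{n+1}>0$ with $v(X(t^{g_{n+1}}))\leqslant h_n$, and put $h_{n+1}=v(\ell_X(g_{n+1}))>C$. From $n=1$ on, this is a sequence as in \eqref{eq-forbidden}, a contradiction. So $X(\cO)\subseteq t^q\fm$ for some $q>C$, and $\exp X\in V(t^q\fm)$.
\end{proof}

\section{Isomorphisms of Lie rings}\label{sec-Lie}

\begin{definition}
A Lie subring $\fg\subseteq\fd$ is \textbf{large} if it has an ideal that is an $\cO$-submodule of $\fd$ and contains some $\fu_h$.
\end{definition}

For instance, $\fd$ is large, and so is every Lie subring lying between some $\fu_h$ and $\fu$.

\subsection{Recovering the field}

\begin{proposition}\label{prop-field}
Let $\varphi\colon\fg\to\fg'$ be an isomorphism between large Lie subrings of $\fd$ and $\fd'$. There is a unique field isomorphism $\theta\colon\K\to\K'$ with $\varphi(Y)=\theta Y\theta^{-1}$ for all $Y\in\fg$.
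\end{proposition}

\begin{proof}
Let $\fa\subseteq\fg$ and $\fa'\subseteq\fg'$ be ideals as in the definition. The ring $A=\{f\in\K:f\fa\subseteq\fa\}$ contains $\cO$. It is stable under $\fg$, because $Y(f)X=[Y,fX]-f[Y,X]$. Let $E$ be the $\K'$-vector space of additive maps $\fa\to\K'$. The ring $A$ acts on it $\K'$-linearly by $(f\omega)(X)=\omega(fX)$. For $b\in\cO'$, define $\omega_b\in E$ by $\omega_b(X)=\varphi(X)(b)$. Let $E_0\neq0$ be the smallest $A$-stable subspace containing all $\omega_b$.

Fix $f\in A$ and $X,Y\in\fa$. By \eqref{eq-third}, the endomorphism
\[Q=\sum_{i=0}^3(-1)^i\binom3i\ad\varphi(f^{3-i}X)\circ\ad\varphi(f^iY)\]
of $\fd'$ vanishes on $\fg'$. For $D\in\fd'$, the commutator of $\ad D$ with multiplication by $b$ is multiplication by $D(b)$. Hence, for non-zero $Z\in\fa'$,
\[0=Q(b^2Z)-2bQ(bZ)+b^2Q(Z)=2\sum_{i=0}^3(-1)^i\binom3i\omega_b(f^{3-i}X)\,\omega_b(f^iY)\,Z.\]
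The natural map from $E\otimes_{\K'}E$ to functions on $\fa\times\fa$ is injective. Therefore
\[(f\otimes1-1\otimes f)^3(\omega_b\otimes\omega_b)=0.\]
Suppose $\omega_b\neq0$, and let $P\in\K'[x]$ generate its annihilator, where $x$ acts as $f$. Then $(x-y)^3$ lies in the ideal $(P(x),P(y))$ of $\K'[x,y]$. So $P\neq0$ and any two roots of $P$ coincide. We may thus take $P=(x-c)^r$, with $c\in\K'$ since the characteristic is $0$. Moreover $r\leqslant2$, because $(x-y)^3\notin(x^3,y^3)$.

The scalar $c$ does not depend on $b$. Indeed, $b\mapsto\omega_b$ is additive, and the sum of two non-zero generalised eigenvectors for distinct eigenvalues is not a generalised eigenvector. Write $c=\theta(f)$. Then $(f-\theta(f))^2E_0=0$, that is,
\begin{equation}\label{eq-quadratic}
\varphi(f^2X)-2\theta(f)\varphi(fX)+\theta(f)^2\varphi(X)=0\qquad(X\in\fa).
\end{equation}
Since $A$ is commutative and each $f-\theta(f)$ is nilpotent on $E_0$, the map $\theta\colon A\to\K'$ is a ring morphism. It is injective by \eqref{eq-quadratic}, so it extends to $\K$.

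Let $Y\in\fg$ and put $e=\varphi(Y)(\theta(f))$. We claim that $e=\theta(Y(f))$. It suffices to show that $e$ is an eigenvalue of $Y(f)$ on $E_0$. Take the bracket of $\varphi(Y)$ with \eqref{eq-quadratic}, and subtract \eqref{eq-quadratic} for $[Y,X]$. This gives
\[(Y(f)-e)(f-\theta(f))E_0=0,\]
which proves the claim unless $(f-\theta(f))E_0=0$. In that case $\varphi(fX)=\theta(f)\varphi(X)$ on $\fa$, and the same computation gives $(Y(f)-e)E_0=0$. Thus $\varphi(Y)\theta=\theta Y$.

By symmetry, there is an embedding $\theta'\colon\K'\to\K$ with $Y\theta'=\theta'\varphi(Y)$. Now a field endomorphism $\psi$ of $\K$ that commutes with $\fa$ is the identity. Indeed, for $a\in\cO$, $X\in\fa$ and $y\in\K$, we have $\psi(a)\psi(Xy)=aX(\psi y)=a\psi(Xy)$. Hence $\theta'\theta=\Id$, likewise $\theta\theta'=\Id$, and $\theta$ is unique.
\end{proof}

\subsection{Recovering the infinite sums}

\begin{proposition}\label{prop-strong}
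Let $\theta\colon\K\to\K'$ be a field isomorphism. Suppose that $\theta\fu_h\theta^{-1}\subseteq\fd'$ and $\theta^{-1}\fu'_{h'}\theta\subseteq\fd$ for some $h$ and $h'$. Then $\theta$ is a strong isomorphism.
\end{proposition}

\begin{proof}
Since $\fd$ and $\fd'$ are vector spaces over $\K$ and $\K'$, the inclusions hold with $\K\fu$ and $\K'\fu'$ in place of $\fu_h$ and $\fu'_{h'}$.

\medskip\noindent\emph{Step 1: the valuation.}
For $\alpha\in\Hom(G',k')$, the derivation $\theta^{-1}d_\alpha\theta$ kills $k$. The common kernel of the $d_\alpha$ is $k'$, so $\theta(k)\subseteq k'$. Next let $a=c(1+z)$ with $c\in k^\times$ and $z\in\fm$, and put $b=\log(1+z)$. Then $X(b)=X(a)/a$ for all $X\in\fd$, whence $d_\alpha(\theta b)=d_\alpha(\theta a)/\theta a$. The constant terms of the two sides are $0$ and $\alpha(v(\theta a))$. As $\alpha$ is arbitrary, $v(\theta a)=0$. By symmetry, $\theta(k)=k'$ and $\theta(\cO^\times)=\cO'^\times$. Each element of $\cO$ is a sum of two units, so $\theta(\cO)=\cO'$.

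Write $\chi(g)t^{\mu(g)}$ for the leading term of $\theta(t^g)$. Then $\sum a_gt^g\mapsto\sum\theta(a_g)\chi(g)t^{\mu(g)}$ is a strong isomorphism. After composing with its inverse, we may assume that $\K'=\K$, that $\theta$ is $k$-linear, that $v(\theta a-a)>v(a)$ for all $a\neq0$, and that $\theta(\K\fu)\theta^{-1}\subseteq\fd$.

\medskip\noindent\emph{Step 2: the monomials.}
We show that $t^g\mapsto\theta(t^g)$ satisfies \eqref{eq-N}. A counterexample remains one along any subsequence. So it suffices to show that $(\theta(t^{g_n}))_n$ is summable when $g_0<g_1<\cdots$ either has finite rank or is linearly independent.

In the first case, the map $g\mapsto\log(t^{-g}\theta(t^g))$ is additive. So its values at the $g_n$ are supported in one well-ordered subset of $G^{>0}$. The series $t^{-g_n}\theta(t^{g_n})$ are supported in the monoid generated by this subset, which is well-ordered. Summability follows.

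In the second case, choose $\alpha\in\Hom(G,k)$ with $\alpha(g_n)=n$. We use a linearisation in the manner of Poincar\'e and Dulac. The derivation $D=\theta d_\alpha\theta^{-1}$ is strongly linear, and $\varepsilon=D-d_\alpha$ is contracting. For $c\in k$, let $P_c$ be the operator that keeps the terms whose exponent $p$ satisfies $\alpha(p)=c$. This is the projection onto the kernel of $d_\alpha-c$ along its image. Let $R_c$ be the operator that sends $t^p$ to $t^p/(\alpha(p)-c)$ if $\alpha(p)\neq c$, and to $0$ otherwise. For $p\in G$ and $c=\alpha(p)$, put
\[y_p=\sum_{n\geqslant0}(-R_c\varepsilon)^n(t^p).\]
From $y_p=t^p-R_c\varepsilon y_p$, we get $(D-c)y_p=P_c\varepsilon y_p$. The left side lies in $\theta((\Id-P_c)\K)$. If it were non-zero, then $\alpha$ would not take the value $c$ at its valuation, in contrast with the right side. Hence $Dy_p=cy_p$.

The assignment $t^p\mapsto y_p$ defines an operator $\Psi\in B_{\{\varepsilon\}}$ with $D\Psi=\Psi d_\alpha$. It is invertible since $\Psi-\Id$ is contracting. The linear bijection $\Psi^{-1}\theta$ commutes with $d_\alpha$, hence with each $P_c$. For $a=\sum_nt^{g_n}$, we obtain
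\[\theta(t^{g_n})=\theta(P_na)=\Psi P_n(\Psi^{-1}\theta a).\]
The family $(P_ny)_n$ is summable for every $y\in\K$, and $\Psi$ is strongly linear. So $(\theta(t^{g_n}))_n$ is summable.

Thus $t^g\mapsto\theta(t^g)$ extends to an operator, which belongs to $U$. After composing with its inverse, we may assume that $\theta$ fixes all monomials. It remains to show that the fixed field $F$ of $\theta$ is $\K$.

\medskip\noindent\emph{Step 3: some fixed series.}
Let $X\in\K\fu$ satisfy $\ell_X(G)\subseteq F$. Then $\theta X\theta^{-1}$ and $X$ are strongly linear and agree on monomials. So $\theta$ commutes with $X$. In particular, $\theta$ commutes with every $d_\alpha$ and with the associated projections $P_c$. Applying a finite product of these projections gives the following fact.
\begin{enumerate}[(a)]
\item If $p\in\supp\theta(b)$ and $\alpha_1,\dots,\alpha_m\in\Hom(G,k)$, then some $s\in\supp b$ satisfies $\alpha_j(s)=\alpha_j(p)$ for all $j$.
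\end{enumerate}
We deduce two more facts.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item If $\supp b$ has finite rank or is linearly independent, then $b\in F$.
\end{enumerate}
Otherwise, take $p\in\supp(\theta b-b)$. After removing the term of exponent $p$ from $b$, we have $p\in\supp\theta(b)$ and $p\notin\supp b$. In the case of finite rank, finitely many $\alpha_j$ separate $p$ from $\supp b$, contrary to (a). The same holds in the independent case: extend $\supp b$ to a basis of $G\otimes\Q$, and use the coordinates that are non-zero at $p$ together with the sum of all the other coordinates.
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item Let $b=\sum_{i\in I}b_i$, where the $b_i$ are non-zero elements of $F$ with disjoint supports $S_i$. Suppose that $(g_i)_{i\in I}$ is linearly independent, and that $\{g_i:i\in I\}$ and $\bigcup_i(S_i-g_i)$ are well-ordered. Then $b\in F$.
\end{enumerate}
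Indeed, extend $(g_i)$ to a basis of $G\otimes\Q$. Define $\ell$ by $\ell(g_i)=t^{-g_i}b_i$, and by $0$ on the other basis vectors. By Theorem~\ref{th-criterion}, we have $\ell=\ell_X$ for some $X\in\K\fu$, and $X$ commutes with $\theta$. Now $b=X(\sum_it^{g_i})$, and $\sum_it^{g_i}\in F$ by (b).

\medskip\noindent\emph{Step 4: a minimal counterexample.}
Suppose that $F\neq\K$. Choose $b\notin F$ whose support $S$ has least order type. Then $S$ has no maximum, and every series supported in a non-cofinal subset of $S$ lies in $F$. After multiplying by a monomial, we have $v(\theta b-b)=0$. For $s\in S$, discarding the terms of $b$ below $s$ does not change $\theta b-b$. Hence $s<0$, we have $0\in\supp\theta(b)$, and we may replace $S$ by any of its non-empty final segments. We will split $S$ into non-cofinal sets $S_i$ to which (c) applies. This will be the desired contradiction.

Suppose first that $S$ meets no smallest archimedean class. Let $S_0<S_1<\cdots$ be its non-empty intersections with the archimedean classes, indexed by a limit ordinal. Put $g_i=\min S_{i+1}$. The $g_i$ increase, and they are independent because they lie in distinct classes. The set $S_i-g_i$ consists of negative elements in the class of $S_i$. So these sets are arranged in increasing order, and their union is well-ordered.

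Otherwise, we may assume that $S$ lies in one archimedean class. Let $C$ be the convex subgroup that it generates, and let $C^-$ be the largest proper convex subgroup of $C$. Let $x\mapsto\bar x$ be an order preserving morphism $C\to\R$ with kernel $C^-$. If $\bar S$ had a maximum, then we could assume that $S\subseteq s+C^-$ for some $s\in S$. Any $\alpha$ that vanishes on $C^-$ but not at $s$ would then contradict (a) for $p=0$. So $\bar S$ has no maximum. It is infinite and bounded, so $\bar C$ is dense in $\R$.

Choose a cofinal sequence $r_0<r_1<\cdots$ in $\bar S$, and put $r_{-1}=-\infty$. Set
\[S_n=\{s\in S:r_{n-1}<\bar s\leqslant r_n\},\qquad\delta_n=\min\bar S_{n+1}-r_n>0.\]
The group $C$ has infinite rank by (b). By density, it is generated by $\{x\in C:0<\bar x<\delta\}$ for every $\delta>0$. We can therefore choose independent $e_0,e_1,\ldots\in C$ with $0<\bar e_{n+1}<\delta_n$. Put $g_n=e_0+\dots+e_n$. The $g_n$ are increasing and independent, and $S_n-g_n<S_{n+1}-g_{n+1}$ for all $n$. Again (c) applies.
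\end{proof}

Propositions~\ref{prop-field} and~\ref{prop-strong} together give:

\begin{theorem}\label{th-Lie}
Every isomorphism between large Lie subrings of $\fd$ and $\fd'$ is conjugation by a unique field isomorphism $\K\to\K'$, and this field isomorphism is strong.
\end{theorem}

\section{Normal subgroups}\label{sec-normal}

\subsection{Normal subgroups are open}

\begin{theorem}\label{th-open}
Let $C$ be a non-zero convex subgroup of $G$ and let $h_0\in C^{\geqslant0}$. Let $N$ be a subgroup of $U$ that is normalised by $U_{h_0}$ and is not contained in $N_C$. Then $U_h\subseteq N$ for some $h\in C^{>0}$. In particular, a non-trivial subgroup of $U$ with open normaliser is open.
\end{theorem}

\begin{proof}
Take $\sigma\in N\setminus N_C$ and write $u(p)=t^{-p}\sigma(t^p)$. There is a $g\in C^{>0}$ such that $c=v(u(g)-1)$ lies in $C$. Choose $\alpha$ with $\alpha(g)=1$, and put
\[d=d_\alpha,\qquad f=t^g,\qquad q=h_0+c+2g\in C,\qquad\pi=t^q.\]
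We will show that $U_{31q}\subseteq N$. The idea is to realise the left side of \eqref{eq-second} by group commutators and to invert it.

\medskip\noindent\emph{Step 1: there is a $W\in\pi^8\fu$ with $\exp W\in N$ and $v(\ell_W(g))<10q$.}
Let $p\in\{9q,9q+g\}$ and $T=t^pd$. Define $W$ by $\exp W=\comm{\exp T}{\sigma}\in N$. Both $T$ and $\sigma T\sigma^{-1}$ lie in $\pi^8\fu$, so $W\equiv T-\sigma T\sigma^{-1}$ modulo $\pi^{16}\fu$. With $\lambda=\ell_{\sigma d\sigma^{-1}}(g)\in1+\fm$, this gives
\[\ell_W(g)\equiv t^p(1-u(p)\lambda)\pmod{\pi^{16}\fm}.\]
The two values of $1-u(p)\lambda$ differ by $u(9q)\lambda(u(g)-1)$, which has valuation $c$. So $v(\ell_W(g))\leqslant9q+g+c<10q$ for one choice of $p$.

\medskip\noindent\emph{Step 2: a linear equation.}
Put $X=\pi^9d$ and $a=-2\ell_W(g)f^2\pi^9$, so that $v(a)<21q$. For $Y\in\fd$, identity \eqref{eq-second} reads
\[\Lambda(Y):=\sum_{i=0}^2(-1)^i\binom2i\bigl[f^{2-i}X,[f^iY,W]\bigr]=a\bigl(Y+\ell_Y(g)d\bigr).\]
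Thus $\Lambda$ is a bijection of $\fd$, with $\Lambda^{-1}(Y)=a^{-1}\bigl(Y-\frac12\ell_Y(g)d\bigr)$.

\medskip\noindent\emph{Step 3: a complete filtration.}
Fix $Z\in\pi^{31}\fu$. Let $J$ consist of the following contracting operators:
\begin{itemize}
\item the derivations $\pi d$, $\pi^{-8}W$ and $\pi^{-31}Z$;
\item the elements $\ell_D(q)$, where $D$ is one of these three derivations;
\item the elements $\pi$, $f$, $\pi f^{-1}$ and $\pi^{21}a^{-1}$.
\end{itemize}
Since $\supp\ell_D(p)\subseteq\supp\ell_D(p\pm q)\cup\supp\ell_D(q)$, the translate of a path by $\pm q$ is a path. Hence $\pi B_J=B_J\pi$. The spaces $B_n=\pi^nB_J$, for $n\in\mathbb{Z}$, therefore decrease and satisfy $B_mB_n\subseteq B_{m+n}$.

Let $n\geqslant0$ and $T\in B_n$. If $p'\in\supp T(t^p)$, then there is a path of length at least $n$ from $p$ to $p'$. For given $p$ and $p'$, this fails once $n$ is large. Hence $\bigcap_nB_n=0$, and each series $\sum_{n\geqslant m}T_n$ with $T_n\in B_n$ converges coefficientwise to an element of $B_m$. So the filtration is separated and complete. The same is true of the filtration by the spaces $\fd^{(n)}=\fd\cap B_n$, since the additivity of $\ell_Y$ is a condition on coefficients.

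We have $f\in B_0$, $\;d,f^{-1}\in B_{-1}$, $\;a^{-1}\in B_{-21}$, $\;X,W\in\fd^{(8)}$ and $Z\in\fd^{(31)}$. As an operator, $\ell_Y(g)=f^{-1}Yf-Y$. It follows that
\begin{equation}\label{eq-loss}
\Lambda^{-1}(\fd^{(n)})\subseteq\fd^{(n-23)}.
\end{equation}

\medskip\noindent\emph{Step 4: the non-linear equation.}
Note that $\fd^{(8)}\subseteq\fu_{h_0}$. So for $Y\in\fd^{(8)}$, the elements
\[\gamma_i=\comm{\exp(f^{2-i}X)}{\comm{\exp(f^iY)}{\exp W}}\qquad(i=0,1,2)\]
lie in $N$. By the Baker--Campbell--Hausdorff formula,
\[\log(\gamma_0\gamma_1^{-2}\gamma_2)=\Lambda(Y)+\rho(Y),\]
where $\rho(Y)$ is the value of a fixed formal series of order at least $4$ at the operators $W$, $f^jX$ and $f^jY$, for $0\leqslant j\leqslant2$. These operators lie in $B_8$. Hence $\rho(Y)\in\fd^{(32)}$. Moreover, if $Y_1,Y_2\in\fd^{(8)}$ are congruent modulo $\fd^{(n)}$, then $\rho(Y_1)-\rho(Y_2)\in\fd^{(n+24)}$.

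By \eqref{eq-loss}, the map $Y\mapsto\Lambda^{-1}(Z-\rho(Y))$ sends $\fd^{(8)}$ to itself, and it turns congruences modulo $\fd^{(n)}$ into congruences modulo $\fd^{(n+1)}$. By completeness, it has a fixed point $Y$. For this $Y$ we have $\exp Z=\gamma_0\gamma_1^{-2}\gamma_2\in N$.
\end{proof}

\subsection{Recovering the convex subgroups}

\begin{definition}
A normal subgroup $M$ of a group $H$ is \textbf{semiprime} if $H/M$ has no non-trivial abelian normal subgroup.
\end{definition}

\begin{proposition}\label{prop-semiprime}
Let $H$ be a group with $U_{h_0}\subseteq H\subseteq U$, where $h_0>0$.
\begin{enumerate}[(i)]
\item If $C\subsetneq C_1$ are non-zero convex subgroups and $h_0\in C_1$, then $H\cap N_{C_1}\subsetneq H\cap N_C$.
\item The semiprime normal subgroups of $H$ that do not contain $U_{h_0}$ are exactly the groups $H\cap N_C$, where $C$ is a convex subgroup containing $h_0$.
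\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $g\in C_1\setminus C$ with $g\geqslant h_0$, and $\alpha$ with $\alpha(g)=1$. Then $\exp(t^{2g}d_\alpha)$ lies in $H\cap N_C$ but not in $N_{C_1}$.

(ii) Let $h_0\in C$. By Lemma~\ref{lem-convex}(i), we have $U_{h_0}\not\subseteq N_C$, and $H/(H\cap N_C)$ is an open subgroup of $\uAut^+_k(\K_C)$. Its non-trivial normal subgroups are open by Theorem~\ref{th-open}, hence non-abelian.

Conversely, let $M$ be semiprime with $U_{h_0}\not\subseteq M$. Then $M$ contains every normal subgroup of $H$ whose commutator subgroup it contains. Let $\Delta=\{h\geqslant h_0:U_h\subseteq M\}$. This is a final segment that does not contain $h_0$. If $h\geqslant h_0$ and $2h\in\Delta$, then $h\in\Delta$. Hence $C=\{g\in G:|g|<\Delta\}$ is a convex subgroup containing $h_0$. By Theorem~\ref{th-open}, we have $M\subseteq N_C$. If $C=G$, then we are done.

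Suppose that $C\neq G$. For $q>C$, the commutator subgroup of $H\cap V(t^q\fm)$ lies in $U_q\subseteq M$, by Lemma~\ref{lem-convex}(ii). Hence $H\cap V(t^q\fm)\subseteq M$. By Lemma~\ref{lem-convex}(ii) and (iii), the commutator subgroup of $H\cap N_C$ lies in the union of these groups. Hence $H\cap N_C\subseteq M$.
\end{proof}

\section{Application to groups of automorphisms}\label{sec-groups}

\subsection{Isomorphisms of open subgroups}

\begin{theorem}\label{th-groups}
Let $H\subseteq\Aut^+(\K)$ and $H'\subseteq\Aut^+(\K')$ be open subgroups, and let $\Phi\colon H\to H'$ be an isomorphism of abstract groups. There is a unique field isomorphism $\theta\colon\K\to\K'$ such that $\Phi(\sigma)=\theta\sigma\theta^{-1}$ for all $\sigma\in H$, and $\theta$ is strong.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem-centraliser}.

\medskip\noindent\emph{Step 1: reductions.}
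It suffices to find a strong $\theta$ that induces $\Phi$ on some open subgroup $H_0\subseteq H$. Indeed, for $\tau\in H$, the automorphism $\Phi(\tau)^{-1}\theta\tau\theta^{-1}$ then centralises the open group $\theta(H_0\cap\tau^{-1}H_0\tau)\theta^{-1}$. It is therefore trivial, by Lemma~\ref{lem-centraliser}.

The groups $H\cap U$ and $\Phi^{-1}(H'\cap U')$ are normal in $H$. They do not commute, by Lemma~\ref{lem-centraliser}, so their intersection $N$ is non-trivial. By Theorem~\ref{th-open}, both $N$ and $\Phi(N)$ are open. We may thus assume that $H\subseteq U$ and $H'\subseteq U'$. Each $U_h\subseteq H$ is then normal in $H$, so $\Phi(U_h)$ is open. The same holds for $\Phi^{-1}$. Hence $\Phi$ is a homeomorphism.

\medskip\noindent\emph{Step 2: corresponding convex subgroups.}
Fix $h_0,h_0'>0$ with $U_{h_0}\subseteq H$ and $U'_{h_0'}\subseteq H'$. Choose $h_1\geqslant h_0$ with $\Phi(U_{h_1})\subseteq U'_{h_0'}$, and let $C$ be a convex subgroup containing $h_1$. Then $\Phi(H\cap N_C)$ is semiprime and does not contain $U'_{h_0'}$. By Proposition~\ref{prop-semiprime}, there is a unique convex subgroup $C'$ containing $h_0'$ with
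\[\Phi(H\cap N_C)=H'\cap N'_{C'}.\]
The map $C\mapsto C'$ preserves inclusions. By symmetry, there is an $h_1'>0$ such that each convex subgroup of $G'$ containing $h_1'$ corresponds in the same way to a convex subgroup of $G$ containing $h_0$.

If $G$ is principal, then we may choose $h_0$ to generate it. In that case only one convex subgroup of $G'$ contains $h_1'$. So $G'$ is principal as well.

\medskip\noindent\emph{Step 3: the case where $G$ is principal.}
Let $e'>0$ generate $G'$. Choose a generator $h>0$ of $G$ with $U_h\subseteq H$ and $\Phi(U_h)\subseteq U'_{e'}$. Define $\varphi\colon\fu_h\to\fu'_{e'}$ by $\Phi(\exp X)=\exp\varphi(X)$. Since $U_h$ and $U'$ are uniquely divisible, $\Phi$ commutes with rational powers on $U_h$.

We use the inversion of the Baker--Campbell--Hausdorff formula \cite{Lazard}. For each $n$, there are group words $w_n$ and $\tilde w_n$ in rational powers of two letters such that the formal series
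\[w_n(\exp x,\exp y)^{-1}\exp(x+y)\quad\text{and}\quad\tilde w_n(\exp x,\exp y)^{-1}\exp[x,y]\]
equal $1$ up to terms of degree at least $n$. Their values at elements of $\fu_h$ lie in $U_{nh}$, and their values at elements of $\fu'_{e'}$ lie in $U'_{ne'}$. These two sequences of subgroups are bases of neighbourhoods of the identity. Since $\Phi$ is continuous, $\varphi$ preserves sums and brackets.

Thus $\varphi$ is an isomorphism of $\fu_h$ onto a Lie subring of $\fu'$. This subring is large, because $\Phi(U_h)$ is open. By Theorem~\ref{th-Lie}, the map $\varphi$ is conjugation by a strong isomorphism $\theta$. Conjugation by $\theta$ commutes with $\exp$, so $\theta$ induces $\Phi$ on $U_h$.

\medskip\noindent\emph{Step 4: the general case.}
Let $\mathcal{C}$ be the set of principal convex subgroups of $G$ containing $h_1$. Their union is $G$. The groups $H\cap N_C$, for $C\in\mathcal{C}$, have trivial intersection. Hence so do the groups $H'\cap N'_{C'}$, and the union of the $C'$ is $G'$ by Proposition~\ref{prop-semiprime}(i).

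For $C\in\mathcal{C}$, the map $\Phi$ induces an isomorphism $\Phi_C$ between the images of $H$ in $\uAut^+_k(\K_C)$ and of $H'$ in $\uAut^+_{k'}(\K'_{C'})$. These images are open, by Lemma~\ref{lem-convex}(i). By the principal case, $\Phi_C$ is induced by a unique strong isomorphism $\theta_C\colon\K_C\to\K'_{C'}$.

Let $C\subseteq C_1$ in $\mathcal{C}$. The isomorphism of value groups induced by $\theta_{C_1}$ maps $C$ onto a convex subgroup $C''$ of $C_1'$. Since $\theta_{C_1}$ induces $\Phi_{C_1}$, we have $H'\cap N'_{C''}=\Phi(H\cap N_C)=H'\cap N'_{C'}$. So $C''=C'$, by Proposition~\ref{prop-semiprime}(i). Consequently $\theta_{C_1}$ reduces, modulo $\fp_C$ and $\fp'_{C'}$, to a strong isomorphism $\K_C\to\K'_{C'}$. This reduction induces $\Phi_C$, so it equals $\theta_C$.

Extend the $\theta_C$ to the full fields $k\pow{C}$ by strong additivity. The valuation ring of $k\pow{G}$ is the inverse limit of those of the $k\pow{C}$. A family in it is summable if and only if all its reductions are summable. The same holds for $k'\pow{G'}$. Passing to the limit gives a strong isomorphism $\theta\colon k\pow{G}\to k'\pow{G'}$ with $\theta\sigma\theta^{-1}=\Phi(\sigma)$ for all $\sigma\in H$, where both sides act on the full fields.

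Finally, let $a\in\cO$ and let $X\in\fu_{h_0}$ be non-zero. Then
\[\log\Phi(\exp aX)=\theta(a)\log\Phi(\exp X),\]
and both logarithms preserve $\K'$. Hence $\theta(a)\in\K'$. By symmetry, $\theta(\K)=\K'$.
\end{proof}

\subsection{The full Der-Aut correspondence}

Theorems~\ref{th-Lie} and~\ref{th-groups} contain the main theorem. We record some consequences.

\begin{corollary}
The following assertions are equivalent.
\begin{enumerate}[a)]
\item The fields $k$ and $k'$ are isomorphic, and so are the ordered groups $G$ and $G'$.
\item The groups $U$ and $U'$ are isomorphic.
\item The groups $\Aut^+_k(\K)$ and $\Aut^+_{k'}(\K')$ are isomorphic.
\item The Lie rings $\fu$ and $\fu'$ are isomorphic.
\item The Lie rings $\fd$ and $\fd'$ are isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
Each assertion is equivalent to the existence of a strong isomorphism $\K\to\K'$.
\end{proof}

So the group $U$ carries more information than the abstract field $\K$. For example, $\mathbb{C}\pow{\Q}$ and $\mathbb{C}\pow{\Q\times\Q}$ are isomorphic fields, being algebraically closed of the same cardinality, but their groups of strongly linear $1$-automorphisms are not isomorphic.

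For isomorphisms, the next corollary removes the hypothesis of strong linearity from the Lie homomorphism theorem \cite[Theorem~3.15]{BKKPS} over fields of generalised power series, and adds the converse.

\begin{corollary}
A bijection $\varphi\colon\fu\to\fu'$ is an isomorphism of Lie rings if and only if $\exp\circ\,\varphi\circ\log\colon U\to U'$ is an isomorphism of groups.
\end{corollary}

\begin{proof}
Each condition says that $\varphi$ is conjugation by a strong isomorphism.
\end{proof}

\begin{corollary}\label{cor-out}
Conjugation identifies $\Aut^+(\K)$ with each of $\Aut(U)$, $\Aut(\fu)$ and $\Aut(\fd)$. Moreover:
\begin{enumerate}[(i)]
\item $\Out(U)\simeq\Hom(G,k^\times)\rtimes(\Aut(k)\times\oAut(G))$;
\item $\Aut^+(\K)$ has trivial centre and only inner automorphisms, while $\Out(\Aut^+_k(\K))\simeq\Aut(k)$;
\item $\Aut^+(\K)$ is the normaliser of $U$ in the group of all field automorphisms of $\K$.
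\end{enumerate}
\end{corollary}

\begin{proof}
The group $\Aut^+(\K)$ normalises $U$, $\Aut^+_k(\K)$, $\fu$ and $\fd$. Apply the existence and uniqueness statements of Theorems~\ref{th-Lie} and~\ref{th-groups}, together with \eqref{eq-KS}.
\end{proof}

The field $\mathbf{No}(\kappa)$ of surreal numbers of length less than $\kappa$ is of the form $\R\pow{G}_\kappa$, by \cite[Proposition~4.7]{DE}; see also \cite{KKS}. Since $\Aut(\R)$ is trivial, we obtain:

\begin{corollary}
Every automorphism of the group of strongly $\R$-linear automorphisms of $\mathbf{No}(\kappa)$ is inner.
\end{corollary}

\section*{Appendix: The left factor}

Let $\Der^+_\preceq(\K)$ be the Lie algebra of those $X\in\fd$ with $v(Xa)\geqslant v(a)$ for all $a$. In the appendix of \cite{BKKPS}, it is matched, under suitable hypotheses on $k$ and $G$, with the first two factors of \eqref{eq-KS}. The authors then ask when there is a Lie algebra $\mathbf{D}\subseteq\fd$ that corresponds to $\oAut(G)$ and such that $\Der^+_\preceq(\K)$ is an ideal of $\mathbf{D}+\Der^+_\preceq(\K)$.

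Part (i) below shows that such a $\mathbf{D}$ is always contained in $\Der^+_\preceq(\K)$. So there is never a non-zero third summand. Part (ii) shows where $\oAut(G)$ does occur. Write $\ft=\{d_\alpha:\alpha\in\Hom(G,k)\}$. This abelian subalgebra of $\fd$ plays the role of a Cartan subalgebra, since $[d_\alpha,t^gd_\beta]=\alpha(g)t^gd_\beta$.

\begin{proposition*}
\begin{enumerate}[(i)]
\item The Lie algebra $\Der^+_\preceq(\K)$ is its own normaliser in $\fd$.
\item The group of automorphisms of the $k$-Lie algebra $\fd$ is $\Aut^+_k(\K)$. In this group, the normaliser of $\ft$ modulo the centraliser of $\ft$ is isomorphic to $\oAut(G)$.
\end{enumerate}
\end{proposition*}

\begin{proof}
(i) Let $X\in\fd$ normalise $\Der^+_\preceq(\K)$, and let $g\in G$. For every $\alpha$, we have $d_\alpha(\ell_X(g))=\ell_{[d_\alpha,X]}(g)\in\cO$. So every $\alpha$ vanishes on the negative exponents of $\ell_X(g)$, and there are therefore none. Hence $X\in\Der^+_\preceq(\K)$.

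(ii) The first assertion follows from Corollary~\ref{cor-out}, because $\theta(cX)\theta^{-1}=\theta(c)\,\theta X\theta^{-1}$ for $c\in k$. The joint eigenspaces of $\ft$ in $\K$ are the lines $kt^g$. An automorphism that normalises $\ft$ permutes these lines. It is thus given by $t^g\mapsto\chi(g)t^{\mu(g)}$, with $\chi\in\Hom(G,k^\times)$ and $\mu\in\oAut(G)$. Conversely, such an automorphism conjugates $d_\alpha$ to $d_{\alpha\circ\mu^{-1}}$. It centralises $\ft$ exactly when $\mu$ is the identity.
\end{proof}

\noindent\textbf{Further questions.} Our results do not cover morphisms that are not bijective, nor directed unions of Hahn fields such as the field of logarithmic-exponential transseries. We leave both cases open.

\end{document}
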